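\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}\newcommand{\fN}{\mathfrak N}\newcommand{\fr}{\mathfrak r}
\newcommand{\sN}{\mathsf N}\newcommand{\be}{\mathbf e}\newcommand{\bN}{\mathbf N}
\newcommand{\eps}{\varepsilon}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dk}{\frac{dk}{(2\pi)^3}}

\title{The effective mass of the Bose polaron in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

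\begin{document}
\maketitle

\begin{abstract}
We study an impurity in an interacting Bose gas at fixed density, sending the volume to infinity before any other limit. If the impurity differs from the bosons only by an internal state, we show that its effective mass is finite at every density and every strength of a bounded repulsive interaction. It is thus never self-trapped, and moves without friction at small momentum. For impurities of arbitrary mass and repulsive coupling, at any positive concentration in a weakly interacting miscible gas, we determine the leading correction to the mass. As the concentration tends to zero, it becomes the value predicted by the Bogoliubov--Fr\"ohlich Hamiltonian.
\end{abstract}

\tableofcontents

\section{Introduction}

An atom placed in a Bose gas at zero temperature drags part of the gas along when it moves. The resulting quasi-particle, the Bose polaron, is expected to travel like a free particle with an increased mass $m^*$. The usual description of this effect is the Bogoliubov--Fr\"ohlich Hamiltonian, which predicts the value of $m^*$ at weak coupling \cite{AP,CLB}. At strong coupling, mean-field theory predicts that the impurity traps itself \cite{CT}, but this has been disputed \cite{SL}.

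The Bogoliubov--Fr\"ohlich Hamiltonian has been derived from the many-body problem in the mean-field regime \cite{MS,LP}, and by Lampart and Triay in the Gross--Pitaevskii regime \cite{LT}. In these works the size of the box is comparable to the healing length, and in \cite{LPS} the volume grows with the density. For the effective model on $\R^3$, slow polarons are known to be stable \cite{HL}. It is pointed out in \cite{LT} that a many-body explanation of frictionless motion requires a passage to infinite volume. We are not aware of an earlier bound on $m^*$, uniform in the volume, for an interacting Bose gas in three dimensions. The purpose of this article is to prove such bounds directly for the many-body Hamiltonian. We use neither an effective model nor the recent proofs of Bose--Einstein condensation in the thermodynamic limit \cite{OAI}.

We consider $n$ species on the torus $\R^3/L\Z^3$. Species $\sigma$ consists of $N_\sigma$ particles of mass $m_\sigma$, and $\kappa_\sigma=1/(2m_\sigma)$. Particle $j$ belongs to species $\sigma_j$, and we abbreviate $\kappa_j=\kappa_{\sigma_j}$. For $0<\eps\le1$ let
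\begin{equation}
 H=\sum_{j=1}^N\kappa_j(-\Delta_j)+\eps\sum_{i<j}v_{\sigma_i\sigma_j}(x_i-x_j).
\end{equation}

\begin{cond}[Repulsion]\label{cond:rep}
The functions $v_{\sigma\tau}=v_{\tau\sigma}$ are bounded, non-negative, radial and supported in the unit ball. Each $v_{\sigma\sigma}$ is bounded below by a positive constant near the origin.
\end{cond}

This condition is assumed throughout. Let $E$ be the ground state energy of $H$ without symmetry constraints, and $\Psi>0$ the normalized ground state. It is translation invariant and symmetric within each species, so it is also the bosonic ground state.

The impurity is particle number $1$, with $\sigma_1=1$. It is distinguished from the rest of its species by an internal state on which $H$ does not act. Let $e=(1,0,0)$, and let $E(p)$ be the ground state energy with $-i\nabla_1$ replaced by $-i\nabla_1+pe$. The effective mass is defined by
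\begin{equation}
 E(p)=E+\frac{p^2}{2m_L^*}+o(p^2),\qquad p\to0.
\end{equation}
Self-trapping means that $m_L^*\to\infty$ with the volume.

For $n=1$ we have a single impurity with the same mass and interaction as the bosons. This is a spin-flipped atom in a gas with spin-independent forces, as realized approximately in \cite{Marti}. Our first result needs no small parameter and no information on the phase of the gas.

\begin{thm}\label{thm:finite}
Let $n=1$, $\eps=1$ and $\rho>0$. If $L\to\infty$ and $N/L^3\to\rho$, then
\[
 \limsup_{L\to\infty}m_L^*<\infty.
\]
\end{thm}

A finite mass has a direct consequence for the Schr\"odinger evolution.

\begin{cor}\label{cor:dyn}
Let $n$ be arbitrary and $0<p\in\frac{2\pi}L\Z$. Let $V(t)$ be the expectation of the velocity $m_1^{-1}e\cdot(-i\nabla_1)$ in the state $\mathrm e^{-itH}\mathrm e^{ipe\cdot x_1}\Psi$. Then for all $\tau>0$
\[
 \frac1\tau\int_0^\infty\mathrm e^{-t/\tau}V(t)\,dt\ge\frac p{m_L^*}-\frac{4p^2}{m_1}\sqrt{\kappa_1\tau}.
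\]
In particular, in the setting of Theorem~\ref{thm:finite} there is $c>0$, independent of $p$ and of large $L$, such that the left side is at least $cp$ for all $\tau\le c/p^2$.
\end{cor}

A slow impurity thus covers a distance of order $1/p$. A linear friction force would stop it after a distance of order $p$.

Our second result gives the value of the mass when the densities are $\nu_\sigma/\eps$ and $\eps$ is small. This is the weak-coupling, high-density regime, as in \cite{GS}.

\begin{cond}[Miscibility]\label{cond:mix}
There are an integer $s\ge5$ and $c,C>0$ such that the matrix $\hat v(k)$ satisfies $c(1+k^2)^{-s}\le\hat v(k)\le C(1+k^2)^{-s}$.
\end{cond}

Both conditions hold for $v_{\sigma\tau}=g_{\sigma\tau}\phi$, where $\phi$ is a sufficiently smooth Wendland function \cite{We} and $g$ is positive definite with non-negative entries. For $n=2$ this allows any $g_{12}\ge0$, if $g_{11}$ is large enough.

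Set $K=\mathrm{diag}(\kappa_\sigma)$ and $\sN=\mathrm{diag}(\nu_\sigma)$, and let $\be_\sigma$ be the standard basis of $\R^n$. Bogoliubov's structure factor is the unique positive definite matrix $\Sigma(k)$ with
\begin{equation}\label{eq:Sigma}
 \Sigma^{-1}K\sN\,\Sigma^{-1}=K\sN^{-1}+2\hat v(k)/k^2.
\end{equation}

\begin{thm}\label{thm:formula}
Assume Condition~\ref{cond:mix}, fix $\nu_\sigma>0$, and let $N_\sigma/L^3\to\nu_\sigma/\eps$. Then
\[
 \lim_{\eps\to0}\limsup_{L\to\infty}\Big|\frac1\eps\Big(\frac{m_L^*}{m_1}-1\Big)-\mathcal I\Big|=0,
\]
where, with $w=(1-\Sigma\sN^{-1})\be_1$,
\[
 \mathcal I=\frac{\kappa_1}3\int_{\R^3}\big\langle w,(\kappa_1\Sigma+K\sN)^{-1}w\big\rangle\dk.
\]
\end{thm}

In particular, the mass is finite for every sufficiently small fixed $\eps$.

\begin{rem}\label{rem:values}
The following cases are evaluated in Appendix~\ref{app}. For $n=1$, with $S=\Sigma/\nu$ and $\rho=\nu/\eps$,
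\begin{equation}\label{eq:one}
 \eps\mathcal I=\frac1{3\rho}\int\frac{(1-S)^2}{1+S}\dk\sim\frac{64}{45\sqrt\pi}\sqrt{\rho a^3}\qquad(\nu\to0),
\end{equation}
where $a=\eps\hat v(0)/(8\pi\kappa)$ is the scattering length in the Born approximation. The integral is the one obtained from the backflow ansatz \cite{FC,Owen}, and the constant is the one predicted in \cite{AP,CLB}.

For $n=2$, regard species $2$ as the gas. Put $\omega=\sqrt{\kappa_2^2k^4+2\kappa_2\nu_2\hat v_{22}k^2}$ and $S=\kappa_2k^2/\omega$. Then
\begin{equation}\label{eq:two}
 \lim_{\nu_1\to0}\mathcal I=\frac{4\kappa_1\nu_2}3\int\frac{k^2S\,\hat v_{12}^2}{(\kappa_1k^2+\omega)^3}\dk.
\end{equation}
This is the second-order mass shift of the Bogoliubov--Fr\"ohlich Hamiltonian with dispersion $\omega$ and form factor $\sqrt{\eps\nu_2S}\,\hat v_{12}$. It does not depend on $v_{11}$.
\end{rem}

Both theorems use that the species of the impurity has positive density. For a single impurity that is not equivalent to a boson, we can only reduce the problem to Landau's criterion for the pure gas.

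\begin{prop}\label{prop:landau}
Let $n=2$, $N_1=1$, $\eps=1$ and $0<p\in\frac{2\pi}L\Z$. Let $\gamma_L(p)$ be the smallest excitation energy of the gas without impurity, among bosonic states whose total momentum $P$ satisfies $|P-pe|\le p/2$. Then
\[
 \frac{p^2}{2m_L^*}\ge\min\Big\{\gamma_L(p),\frac{p^2}{8m_1}\Big\}-\frac{N_2}{L^3}\hat v_{12}(0).
\]
\end{prop}

\begin{rem}
If $\gamma_L(p)$ stays positive as $L\to\infty$ for one value of $p$, then every sufficiently weakly coupled impurity has finite mass. If $\liminf_L\gamma_L(p)$ is unbounded in $p$, then every impurity has. We do not prove either property. We also do not prove \eqref{eq:one} for a fixed potential at low density, nor that the limits $\nu_1\to0$ and $\eps\to0$ can be interchanged.
\end{rem}

\begin{rem}
The ratio $m_1/m_L^*$ is the diffusion constant of the impurity in the ground state process. This relation is familiar from polaron models \cite{Sp87,MV} and from Monte Carlo simulations \cite{PG}. Its variational characterization goes back to \cite{KV}. The idea of bounding it from below by exchanging particles comes from work on classical tracers \cite{Sp90,Os}. There, the invariant measure is an explicit Gibbs measure.

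Here the measure is $\Psi^2$, which is not explicit, and there is no uniform spectral gap. Moreover, arbitrarily rare barriers could make the diffusion constant vanish, so energy estimates per unit volume are not enough. The main work is to extract sufficient control of $\Psi^2$ from the Schr\"odinger equation. The tools are of classical type: Agmon and Combes--Thomas estimates, Herbst's argument and Bochner's identity.
\end{rem}

\section{Preliminaries}

\subsection{Outline of the article}

In Section~\ref{sec:exchange} we bound the cost of exchanging two particles of the same species, and the probability of large empty regions. This suffices for Theorem~\ref{thm:finite}.

In Section~\ref{sec:weak} we study the weakly interacting gas. We show that its local density fluctuations are small with high probability, and that $\nabla_j\log\Psi$ is approximately linear in them.

The main results are proved in Section~\ref{sec:proof}. For Theorem~\ref{thm:formula} we construct an approximate minimizer of the variational problem for $m_L^*$. Its error is controlled on all length scales by the exchange estimate.

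\subsection{Notation}

Functions on $\R^3$ are identified with their periodizations, $\hat f(k)=\int\mathrm e^{-ikx}f(x)\,dx$, and $\langle x\rangle=\sqrt{1+|x|^2}$. We set $\rho_\sigma=N_\sigma/L^3$ and $\nu_\sigma=\eps\rho_\sigma$. Since $L\to\infty$ is taken first, we do not distinguish these numbers from their limits, and we always assume $L$ large given $\eps$. Constants $c,C$ do not depend on $L$ or $\eps$. By $o(1)$ we mean a quantity that vanishes as $L\to\infty$ and then $\eps\to0$.

Let $I$ be the set of particles of species $1$, and $U_j=\eps\sum_{i\ne j}v_{\sigma_j\sigma_i}(x_j-x_i)$. We write $E(\bN)$ for the ground state energy with particle numbers $\bN=(N_\sigma)$. Adding a particle in the constant state shows that
\begin{equation}\label{eq:mu}
 0\le E(\bN+\be_\sigma)-E(\bN)\le\eps L^{-3}\sum_\tau\hat v_{\sigma\tau}(0)N_\tau.
\end{equation}

\subsection{The ground state representation}

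Let $\P$, $\E$ and $\|\cdot\|_q$ refer to the probability measure $\Psi^2dX$. Define
\begin{gather*}
 b_j=\nabla_j\log\Psi,\qquad\cL=\sum_j\kappa_j(\Delta_j+2b_j\cdot\nabla_j),\\
 \Gamma(f,g)=\sum_j\kappa_j\nabla_jf\cdot\nabla_jg,\qquad\cE(f,g)=\E\,\Gamma(f,g),
\end{gather*}
with $\Gamma(f)=\Gamma(\bar f,f)$ and $\cE(f)=\E\,\Gamma(f)$. Integration by parts gives
\begin{equation}\label{eq:ibp}
 \langle f\Psi,(H-E)f\Psi\rangle=\cE(f),\qquad\E[g\cL f]=-\cE(g,f),\qquad\E[fb_j]=-\tfrac12\E\nabla_jf.
\end{equation}
By second-order perturbation theory, $D=m_1/m_L^*$ satisfies
\begin{equation}\label{eq:var}
 \kappa_1D=\min_\chi\cE(e\cdot x_1+\chi),
\end{equation}
where $\chi$ ranges over real periodic functions. The minimizer $\chi$ is unique up to a constant. It obeys $\cE(e\cdot x_1+\chi,g)=0$ for all periodic $g$, and hence
\begin{equation}\label{eq:1-D}
 1-D=-\E[e\cdot\nabla_1\chi]=\cE(\chi)/\kappa_1.
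\end{equation}

We call a periodic function \emph{admissible} if it is invariant under joint translations, and under permutations of the particles $j\ge2$ within each species. The minimizer is admissible. For $i\in I$, let $f_i$ denote $f$ with $x_1$ and $x_i$ interchanged. For admissible $f$ and any function $\eta$ on the torus,
\begin{equation}\label{eq:palm}
 \E\sum_{i\in I}\eta(x_i)f_i=\rho_1\,\E[f]\int\eta,
\end{equation}
and similarly for the other species.

Finally, we use Herbst's argument, which follows by differentiating $\log\E\mathrm e^{\lambda Y}$:
\begin{equation}\label{eq:herbst}
 \E[Y\mathrm e^{\lambda Y}]\le t\,\E\mathrm e^{\lambda Y}\ \text{ for }0\le\lambda\le\lambda_0\quad\Longrightarrow\quad\E\mathrm e^{\lambda_0Y}\le\mathrm e^{\lambda_0t}.
\end{equation}

\section{The exchange of two particles}\label{sec:exchange}

In this section the $\nu_\sigma$ are bounded and $0<\eps\le1$. For a cube $Q$, let $m_Q$ be the number of particles of species $1$ in $Q$. Sums over $i\in Q$ run over these particles. The main result is the following.

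\begin{prop}\label{prop:exchange}
For every cube $Q$ of side $d\in[1,L]$ there is a random variable $\Lambda_Q$ with these properties.
\begin{enumerate}
\item Let $\chi$ be admissible, and $G=\chi$ or $G=e\cdot x_1+\chi$. Then there is $Z_Q$ with
\[
 \sum_{i,j\in Q}(G_i-G_j)^2=\rho_1m_Q\Lambda_Q^2Z_Q^2,\qquad\E Z_Q^2\le Cd^5\cE(G).
\]
\item There is a constant $C_0$ such that, for all $q\ge6$ and $A\ge1$,
\[
 \E(\Lambda_Q-C_0)_+^q\le\eps^{-2}\mathrm e^{C_{q,A}d}\min\{1,\|b_1\|_{16A}^A\}.
\]
\end{enumerate}
\end{prop}

The proof uses two lemmas.

\subsection{Regions of high density}

Let $\cM(y)=\eps\sum_j\mathrm e^{-\langle x_j-y\rangle}$.

\begin{lem}\label{lem:hardy}
Let $y$ be a fixed point, or $y=x_1$. For every $k>0$ we have $k\cM(y)\le H-E+C_k$. For fixed $y$, moreover, $\E\mathrm e^{\cM(y)}\le C$.
\end{lem}

\begin{proof}
For a set $S\ni1$ of particles, let $H_S$, $E_S$ and $U_j^S$ refer to these particles only. Put $\phi_j=\mathrm e^{-\langle x_j-y\rangle}$ and $\cM_S=\eps\sum_{j\in S\setminus\{1\}}\phi_j$. We show by induction on the integer $k$ that, for all $S$,
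\[
 H_S-E_S\ge ck\cM_S-C_k,
\]
with $c$ independent of $k$. This is clear for $k=0$ and for $S=\{1\}$.

Let $p_j=\eps\phi_j/\cM_S$ for $j\in S\setminus\{1\}$. For $i\ne1$ we have $\nabla_i\log p_j=(\delta_{ij}-p_i)\nabla_i\log\phi_i$, and $|\nabla_1\log p_j|\le2$. Thus $\sum_j\Gamma(\sqrt{p_j})\le C$. The IMS formula gives
\[
 H_S\ge\sum_j\sqrt{p_j}\,(H_{S\setminus\{j\}}+U_j^S)\sqrt{p_j}-C.
\]
Divide the torus into cells of a fixed small size, so that $v_{\sigma\sigma}\ge c$ within each cell. Let $m_{B\sigma}$ count the particles of $S\setminus\{1\}$ of species $\sigma$ in cell $B$, and let $\phi_B$ be the weight at its center. Since $\sum_B\phi_B\le C$, the Cauchy--Schwarz inequality gives
\[
 \sum_j\phi_jU_j^S\ge c\eps\sum_{B,\sigma}\phi_Bm_{B\sigma}^2-C\cM_S\ge c\eps^{-1}\cM_S^2-C\cM_S.
\]
Hence $\sum_jp_jU_j^S\ge c\cM_S-C$. We also have $\cM_{S\setminus\{j\}}\ge\cM_S-C$, and $E_{S\setminus\{j\}}\ge E_S-C$ by \eqref{eq:mu}. This completes the induction.

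For fixed $y$ and $0\le\lambda\le1$, the function $f=\mathrm e^{\lambda\cM(y)/2}$ satisfies $\Gamma(f)\le C\cM(y)f^2$. Taking $k$ large gives $\E[\cM(y)f^2]\le C\,\E f^2$, and \eqref{eq:herbst} applies.
\end{proof}

In particular $\|m_Q\|_q\le C_qd^3/\eps$.

\subsection{Moving one particle}

For $h\in\R^3$ let $r_h=\Psi(x_1+h,x_2,\dots)/\Psi(x_1,x_2,\dots)$.

\begin{lem}\label{lem:ratio}
For all real $q$ we have $\E r_h^q\le\mathrm e^{C_q|h|}$. For $q\ge1$,
\[
 \|\log r_h\|_q\le|h|\,\mathrm e^{C_q|h|}\|b_1\|_{2q}.
\]
\end{lem}

\begin{proof}
Since $\E r_h^2=1$ and $\E r_h^{-q}=\E r_{-h}^{q+2}$, it suffices to treat $q\ge2$ in the first claim. The shifted function solves the Schr\"odinger equation with $U_1$ replaced by its non-negative shift $U_1^h$. Therefore
\[
 -\cL r_h=(U_1-U_1^h)r_h\le C\cM(x_1)r_h.
\]
Multiply by $r_h^{q-1}$ and use Lemma~\ref{lem:hardy}:
\[
 \frac{4(q-1)}{q^2}\cE(r_h^{q/2})\le\frac Ck\Big(\cE(r_h^{q/2})+C_k\E r_h^q\Big).
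\]
For large $k$ this gives $\cE(r_h^{q/2})\le C_q\E r_h^q$. Integrating by parts in $x_1$ twice,
\[
 \nabla_h\E r_h^q=(q-2)\E[r_h^qb_1]=-\tfrac{q-2}2\E\nabla_1r_h^q.
\]
The right side is bounded by $C_q\E r_h^q$, so Gr\"onwall's inequality proves the first claim.

For the second, write $\log r_h=\int_0^1h\cdot b_1(x_1+th,\dots)\,dt$. Then use the first claim and $\E|b_1(x_1+th,\dots)|^q=\E[|b_1|^qr_{-th}^2]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
Take $i\ne j$ in $I$ and freeze all other particles. We use norms in $(x_i,x_j)\in Q\times Q$ with respect to the normalized Lebesgue measure, and set
\[
 \Lambda_{ij}=\|\Psi\|_{L^{12}}\|\Psi^{-1}\|_{L^{12}}.
\]
Let $\Lambda_Q$ be the maximum of $\Lambda_{ij}$ over the pairs lying in $Q$, or $1$ if there is no pair.

The function $g=G_i-G_j$ is odd under $x_i\leftrightarrow x_j$, so its Lebesgue mean on $Q\times Q$ vanishes. The H\"older inequality and the Sobolev--Poincar\'e inequality in six dimensions give
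\[
 \|\Psi g\|_{L^2}\le\|\Psi\|_{L^{12}}\|g\|_{L^{12/5}}\le Cd\,\|\Psi\|_{L^{12}}\|\nabla g\|_{L^{12/7}}\le Cd\,\Lambda_{ij}\|\Psi\nabla g\|_{L^2}.
\]
Both $\Lambda_{ij}$ and $m_Q$ are constant for $(x_i,x_j)\in Q\times Q$. Square, divide by $m_Q\Lambda_{ij}^2$, integrate and sum over pairs:
\begin{align*}
 \E\sum_{i\ne j\in Q}\frac{(G_i-G_j)^2}{m_Q\Lambda_{ij}^2}
 &\le Cd^2\,\E\sum_{i\ne j\in Q}\frac{|\nabla_iG_i|^2+|\nabla_jG_i|^2}{m_Q}\\
 &\le Cd^2\,\E\sum_{i\in Q}\Gamma(G_i)=Cd^5\rho_1\cE(G).
\end{align*}
The last step is \eqref{eq:palm}. This proves the first part.

For the second part, let $X'$ be $X$ with $x_i$ shifted by $h$, and let $X''$ be $X'$ with $x_j$ shifted by $h'$. Write
\[
 R=\frac{\Psi(X'')}{\Psi(X)}=r\,r',\qquad r=\frac{\Psi(X')}{\Psi(X)},\qquad r'=\frac{\Psi(X'')}{\Psi(X')}.
\]
The definition of $\Lambda_{ij}$ does not change if $\Psi$ is divided by $\Psi(X)$. Jensen's inequality thus gives, for $x_i,x_j\in Q$,
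\begin{equation}\label{eq:Lij}
 (\Lambda_{ij}-C_0)_+^q\le C_qd^{-6}\int_{[-d,d]^6}(R^{2q}+R^{-2q})\mathbf 1_{|\log R|\ge2}\,dh\,dh'.
\end{equation}
For non-negative functions $\phi_1,\phi_2$ we claim that
\begin{equation}\label{eq:pair}
 \E\sum_{i\ne j\in Q}\phi_1(r)\phi_2(r')\le Cd^6\eps^{-2}\|r_h^{-1}\phi_1(r_h)\|_4\|\phi_2(r_{h'})\|_4.
\end{equation}
Indeed, apply Cauchy--Schwarz to the factors $r^{-1}\phi_1(r)$ and $r\phi_2(r')$. In the second one, $r^2$ is removed by changing variables from $X$ to $X'$. Both expressions are then bounded by $\E[m_{Q'}\sum_{l\in Q}f_l^2]$, with a translate $Q'$ of $Q$ and an admissible $f$. By Cauchy--Schwarz and \eqref{eq:palm}, this is at most $C(d^3/\eps)^2\|f\|_4^2$.

The indicator in \eqref{eq:Lij} is bounded by $1$, and also by $|\log r|^A+|\log r'|^A$. The claim now follows from \eqref{eq:pair} and Lemma~\ref{lem:ratio}.
\end{proof}

\subsection{Empty regions}

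\begin{lem}\label{lem:hole}
In the setting of Theorem~\ref{thm:finite}, and for $1\le d\le2L$, the probability that no particle lies within distance $d$ of a given point is at most $C\mathrm e^{-cd^3}$.
\end{lem}

\begin{proof}
Averaging $H$ over the choice of an omitted particle shows that $E(N)/N$ is non-decreasing in $N$. The same holds in a Neumann box, where the two-particle energy is positive. Divide the torus into Neumann boxes of bounded size, with at most $N/2$ boxes in total. A box with $l$ particles has energy at least $c(l-1)$. Therefore $E(N)\ge\mu N$ with $\mu>0$ independent of $L$, and
\[
 E(N+l)\ge E(N)+l\mu.
\]
It suffices to consider $d_0\le d\le L/6$, for a large constant $d_0$. Let $Y=\sum_j\zeta(x_j/d)^2$, where $\zeta$ is smooth, equals $1$ on $B_2$ and is supported in $B_3$. Add $l$ particles to the state $f\Psi$, all in a smooth orbital spread over $B_d$. The variational principle gives
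\[
 l\mu\,\E f^2\le\cE(f)+C\,\E\big[f^2(ld^{-2}+l^2d^{-3}+ld^{-3}Y)\big].
\]
Choose $l=\lfloor c_0d^3\rfloor$ with $c_0$ small, and $f=\mathrm e^{-\lambda Y/2}$ with $0\le\lambda\le1$. Since $\Gamma(f)\le CYf^2$, we obtain $\E[Yf^2]\ge cd^3\E f^2$. By \eqref{eq:herbst}, $\E\mathrm e^{-Y}\le\mathrm e^{-cd^3}$. This bounds the probability that $B_{3d}$ is empty.
\end{proof}

\section{Fluctuations of the weakly interacting gas}\label{sec:weak}

In this section we assume the hypotheses of Theorem~\ref{thm:formula}, with $\eps$ small. Define
\[
 \fn_\sigma=\eps\sum_{\sigma_j=\sigma}\delta_{x_j}-\nu_\sigma,\qquad W_\sigma=\sum_\tau v_{\sigma\tau}*\fn_\tau.
\]
For $\varphi=(\varphi_\sigma)$ we write $\varphi*\fn=\sum_\sigma\varphi_\sigma*\fn_\sigma$. With $\mu=\hat v(0)\nu$,
\begin{align}
 U_j&=\mu_{\sigma_j}+W_{\sigma_j}(x_j)-\eps v_{\sigma_j\sigma_j}(0),\label{eq:U}\\
 \frac12\sum_jU_j&=\frac1{2\eps}\langle\fn,v*\fn\rangle+\frac{L^3}{2\eps}\nu\cdot\mu-\frac{L^3}2\sum_\sigma\nu_\sigma v_{\sigma\sigma}(0).\label{eq:pot}
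\end{align}
Fix $0\le\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$. We measure the local size of $\fn$ by
\[
 \fN(y)=\int_{\R^3}\langle z\rangle^{-4}\|\zeta(\cdot-y-z)\fn\|_{H^{-s-2}}\,dz,\qquad\fN=\fN(0).
\]
Then $\fN(y)\le C\langle y\rangle^4\fN$. For Schwartz functions $\varphi,\varphi'$,
\begin{equation}\label{eq:bilinear}
 |\varphi*\fn|(y)\le C\fN(y),\qquad\big|\varphi*\big(\fn\,(\varphi'*\fn)\big)\big|(y)\le C\fN(y)^2.
\end{equation}
The first bound also holds for $\varphi=\nabla v$, which lies in $H^{s+2}$ since $s\ge5$. Moreover $\eps\sum_j\langle y-x_j\rangle^{-4}\le C(1+\fN(y))$. By \eqref{eq:palm}, a non-negative field $Z(y)$ that is symmetric within each species and covariant under translations satisfies
\begin{equation}\label{eq:palm2}
 \E Z(x_j)\le C\,\E\Big[(1+\fN)\sup_{|y|\le1}Z(y)\Big].
\end{equation}

We call a random variable $Z$ \emph{small} if there is $c>0$ with $\|Z\|_q\le C_q\eps^c$ for all $q$. We call it \emph{tame} if $|Z|\le C+Z'$ with $Z'$ small. Products of tame variables are tame. If $\|Y\|_4\le C$, Chebyshev's inequality gives
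\begin{equation}\label{eq:tame}
 \|ZY\|_2\le\begin{cases}\eps^{c/2}\|Y\|_2+C\eps&\text{if $Z$ is small},\\ C\|Y\|_2+C\eps&\text{if $Z$ is tame}.\end{cases}
\end{equation}

\subsection{Large deviations}

For $\ell\le L$, let $\psi^2$ be the periodization of $\mathrm e^{-\langle x/\ell\rangle}$. Then $|\partial^\alpha\psi|\le C_\alpha\ell^{-|\alpha|}\psi$.

\begin{lem}\label{lem:coercive}
For $\ell$ larger than a constant, $\langle\psi^2f,v*f\rangle\ge c\|\psi f\|_{H^{-s}}^2$ for all real $f=(f_\sigma)$.
\end{lem}

\begin{proof}
After inserting a smooth cutoff in $h$, a Fourier expansion gives, for $|h|\le1$,
\[
 \frac{\psi(x)}{\psi(x-h)}=1+\sum_{k\in\Z^3}a_k(x)\mathrm e^{ikh},\qquad\|a_k\|_{C^s}\le C\ell^{-1}\langle k\rangle^{-2s-4}.
\]
Convolution with $\mathrm e^{ikx}v(x)$ maps $H^{-s}$ to $H^s$ with norm at most $C\langle k\rangle^{2s}$. Hence, for $g=\psi f$,
\[
 \langle\psi^2f,v*f\rangle\ge\langle g,v*g\rangle-C\ell^{-1}\|g\|_{H^{-s}}^2.
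\]
Condition~\ref{cond:mix} completes the proof.
\end{proof}

\begin{lem}\label{lem:average}
Let $Y_\ell=\ell^{-3}\langle\zeta(\cdot/\ell),\fn_\sigma\rangle$. For $\ell\le L/2$ and $C(\ell^{-1}+\sqrt\eps)\le t\le c$,
\[
 \P(|Y_\ell|\ge t)\le2\exp(-ct^2\ell^{5/2}\eps^{-1/2}).
\]
In particular, for $1\le d\le2L$, the probability that no particle of species $1$ lies within distance $d$ of a given point is at most $C\exp(-cd^{5/2})$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:mulower}
 E(\bN+\be_\sigma)-E(\bN)\ge\mu_\sigma-C\eps.
\end{equation}
Use primes for the system with $\bN'=\bN+\be_\sigma$. Let $\bar U_\tau$ be its ground state expectation of $U_j$ for a particle of species $\tau$. By \eqref{eq:mu},
\[
 \bar U_\tau\le E(\bN')-E(\bN'-\be_\tau)\le\mu'_\tau.
\]
On the other hand, \eqref{eq:pot} and $\hat v\ge0$ give $\sum_\tau\nu'_\tau\bar U_\tau\ge\nu'\cdot\mu'-C\eps$. Thus $\bar U_\sigma\ge\mu'_\sigma-C\eps$, which proves \eqref{eq:mulower}.

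Let $f$ be real. Evaluate $H\ge E(\bN-\be_{\sigma_j})+U_j$ in the state $\psi(x_j)f\Psi$. With \eqref{eq:mu} and \eqref{eq:U} this gives
\[
 \E[f^2\psi(x_j)^2W_{\sigma_j}(x_j)]\le C\,\E\big[\psi(x_j)^2\big(\Gamma(f)+(\eps+\ell^{-2})f^2\big)\big].
\]
Next add a particle of species $\sigma$ in the orbital $\psi$ to the state $f\Psi$. By \eqref{eq:mulower},
\[
 -\E\Big[f^2\int\psi^2W_\sigma\Big]\le C\ell^3\,\E\big[\Gamma(f)+(\eps+\ell^{-2})f^2\big].
\]
Multiply the first inequality by $\eps$ and the second by $\nu_\sigma$, and sum over $j$ and $\sigma$. The left sides add up to $\E[f^2\langle\psi^2\fn,v*\fn\rangle]$.

Put $\mathfrak q=\ell^{-3}\|\psi\fn\|_{H^{-s}}^2$. Then
\[
 \eps\sum_j\psi(x_j)^2\le C\ell^3(1+\sqrt{\mathfrak q}),\qquad|Y_\ell|\le C\sqrt{\mathfrak q},\qquad\Gamma(Y_\ell)\le C\eps\ell^{-5}(1+\sqrt{\mathfrak q}).
\]
For $f=\mathrm e^{\lambda Y_\ell/2}$, Lemma~\ref{lem:coercive} therefore yields
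\[
 \E[f^2\mathfrak q]\le C(\lambda^2\eps\ell^{-5}+\eps+\ell^{-2})\,\E[f^2(1+\mathfrak q)].
\]
If $|\lambda|\le ct\ell^{5/2}\eps^{-1/2}$, it follows that $\E[f^2|Y_\ell|]\le\frac t2\E f^2$. Now apply \eqref{eq:herbst} and Chebyshev's inequality. For the last statement, note that $Y_\ell=-\nu_\sigma$ if $B_\ell$ contains no particle of species $\sigma$.
\end{proof}

Lemma~\ref{lem:average} controls averages over large regions. The next lemma reaches the scale of the interaction.

\begin{lem}\label{lem:small}
The random variables $\fN$ and $b_j$ are small.
\end{lem}

\begin{proof}
Differentiating the equation for $\log\Psi$ gives
\begin{equation}\label{eq:Lb}
 \cL b_j=F_j,\qquad F_j=\nabla W_{\sigma_j}(x_j).
\end{equation}
Let $b$, $F$ and $\partial$ be corresponding components of $b_j$, $F_j$ and $\nabla_j$.

\emph{A Bochner inequality.} For $f>0$ put $\phi=f^2\psi(x_j)^2$ and $\beta=\ell^{-2}+\Gamma(f)/f^2$. Then $\Gamma(\phi)\le C\beta\phi^2$. Multiplying \eqref{eq:Lb} by $\phi b$ and using \eqref{eq:ibp},
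\[
 \tfrac12\E\,\partial(\phi F)=\E[\phi\Gamma(b)]+\E[b\,\Gamma(\phi,b)]\ge\tfrac12\E[\phi\Gamma(b)]-C\,\E[\phi\beta b^2].
\]
From $\E[\phi b^4]=-\frac12\E\,\partial(\phi b^3)$ and Young's inequality we get $\E[\phi b^4]\le C\,\E[\phi(\Gamma(b)+\beta^2)]$. Young's inequality then also gives
\[
 -\E\,\partial(\phi F)\le C\,\E[\phi\beta^2].
\]
We multiply by $\eps$ and sum over particles and components. The constant densities drop out of the main term, since
\[
 -\eps\sum_j\operatorname{div}(\psi^2\nabla W_{\sigma_j})(x_j)=\sum_{\alpha=1}^3\langle\psi^2\partial_\alpha\fn,v*\partial_\alpha\fn\rangle.
\]
The self-interaction contributes $\eps\Delta v(0)$ per particle. By Lemma~\ref{lem:coercive},
\begin{equation}\label{eq:bochner}
 \E\big[f^2\|\psi\nabla\fn\|_{H^{-s}}^2\big]\le C\,\E[f^2Z],\qquad
 Z=\eps\sum_j\psi(x_j)^2\big(\eps+\beta^2+|F_j||\nabla_j\log f|\big).
\end{equation}

\emph{The gradient of $\fn$.} Let $\varphi$ be supported in $B_1$ with $\|\varphi\|_{C^s}\le1$, and let $Y=\langle\varphi,\partial_\alpha\fn_\sigma\rangle$. For an integer $k\ge1$ choose
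\[
 \ell=\eps^{-1/4},\qquad f^2=(\eps^{1/4}+Y^2)^k.
\]
Then $|\nabla_j\log f|\le C_k\eps^{7/8}\mathbf 1_{|x_j|\le1}$. Hence $\beta\le\eps^{1/2}+C_k\eps^{3/4}\cM(0)$. Also $|F_j|\le C\cM(x_j)$. Lemma~\ref{lem:hardy} now gives $\|Z\|_{k+1}\le C_k\eps\ell^3=C_k\eps^{1/4}$.

Since $|Y|\le C\|\psi\nabla\fn\|_{H^{-s}}$, the bound \eqref{eq:bochner} and H\"older's inequality imply $\|\eps^{1/4}+Y^2\|_{k+1}\le C_k\eps^{1/4}$. Thus $\|Y\|_q\le C_q\eps^{1/8}$ for all $q$.

\emph{The field $\fn$.} By the previous step, translating $\varphi$ by $y$ changes $\langle\varphi,\fn_\sigma\rangle$ by at most $C_q|y|\eps^{1/8}$ in $L^q$. Average over $y$ with the density $\ell'^{-3}\zeta(y/\ell')$, where $\ell'=\eps^{-1/16}$. The average is a superposition of translates of $Y_{\ell'}$, and $\|Y_{\ell'}\|_q\le C_q/\ell'$ by Lemmas~\ref{lem:average} and~\ref{lem:hardy}. Therefore
\[
 \|\langle\varphi,\fn_\sigma\rangle\|_q\le C_q\eps^{1/16}\|\varphi\|_{C^s}.
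\]
Applied to the Fourier coefficients of $\zeta\fn$, this shows that $\fN$ is small.

\emph{The drift.} Let $q\ge6$ be even. Multiplying \eqref{eq:Lb} by $b^{q-3}$ gives
\[
 \E[b^{q-4}\Gamma(b)]\le\E[|F||b|^{q-3}].
\]
On the other hand,
\[
 \E b^q=-\tfrac{q-1}2\E[b^{q-2}\partial b]\le C_q(\E b^q)^{1/2}\big(\E[b^{q-4}\Gamma(b)]\big)^{1/2}.
\]
Thus $\|b\|_q^3\le C_q\|F\|_{q/3}$. Finally $|F|\le C\fN(x_j)$, which is small by \eqref{eq:palm2}.
\end{proof}

\subsection{Linearization of the drift}

Define the matrix $u(k)$ by $\Sigma^{-1}=\sN^{-1}+2u$. By operator monotonicity of the square root, \eqref{eq:Sigma} implies $u\ge0$. In terms of $u$, that equation reads
\begin{equation}\label{eq:riccati}
 k^2(Ku+uK+2uK\sN u)=\hat v.
\end{equation}
Its trace shows that $\|u\|\le C\Tr\hat v/k^2$. For a radial cutoff $\theta\in C_c^\infty(\R^3\setminus\{0\})$ with $0\le\theta\le1$, set
\[
 A_\sigma=\sum_\tau\nabla(\theta u)^\vee_{\sigma\tau}*\fn_\tau,\qquad B_j=b_j+A_{\sigma_j}(x_j),\qquad\delta_\theta=\int(1-\theta)k^2\Tr(K\sN u)\dk.
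\]
Note that $\delta_\theta\to0$ as $\theta\uparrow1$.

\begin{lem}\label{lem:drift}
We have $\|\fN\|_2\le C\sqrt\eps$. With a constant $C$ independent of $\theta$,
\[
 \E|B_j|^2+L^{-3}\E\big\langle\fn,((1-\theta)\hat v)^\vee*\fn\big\rangle\le C\eps(\delta_\theta+o(1)).
\]
\end{lem}

\begin{proof}
For an upper bound on $E$ we use a quasi-free state, as in \cite{GS}. Let $X=\sN^{-1/2}\Sigma\sN^{-1/2}$. For $k\ne0$ choose the momentum distribution and the pairing
\[
 \gamma=\tfrac14(X+X^{-1}-2),\qquad\alpha=\tfrac14(X-X^{-1}),
\]
which satisfy $\alpha^2=\gamma(\gamma+1)$. Add a condensate so that the expected particle numbers are $N_\sigma$. By Wick's rule, the energy per volume is
\[
 \frac{\nu\cdot\mu}{2\eps}+\int\Big(k^2\Tr K\gamma+\tfrac12\Tr\hat v(\Sigma-\sN)\Big)\dk+o(1).
\]
Multiplying \eqref{eq:Sigma} by $\Sigma$ and taking the trace shows that the integrand equals $k^2\Tr(K\sN u)-\frac12\Tr(\hat v\sN)$. The particle numbers fluctuate by $o(L^3)$ as $L\to\infty$, so by \eqref{eq:mu} this is also an upper bound for $E/L^3$. With \eqref{eq:pot} we conclude that
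\begin{equation}\label{eq:upper}
 \sum_j\kappa_j\E|b_j|^2+\frac1{2\eps}\E\langle\fn,v*\fn\rangle\le L^3\Big(\int k^2\Tr(K\sN u)\dk+o(1)\Big).
\end{equation}
By translation invariance, $\|\fN\|_2\le C\sqrt\eps$. Since $\fN$ is also small, \eqref{eq:tame} gives
\begin{equation}\label{eq:cubic}
 \|\fN^2\|_2=o(\sqrt\eps),\qquad\E\fN^3=o(\eps).
\end{equation}

Now expand $|B_j|^2$ and integrate the cross term by parts. The field $A_{\sigma_j}(x_j)$ contains no self-interaction, so
\[
 \E|B_j|^2=\E\big[|b_j|^2+|A_{\sigma_j}|^2(x_j)-\operatorname{div}A_{\sigma_j}(x_j)\big]+\eps\Delta(\theta u)^\vee_{\sigma_j\sigma_j}(0).
\]
Sum over $j$ with weights $\kappa_j$, writing the empirical measures as $\eps^{-1}(\nu_\sigma+\fn_\sigma)$. The term cubic in $\fn$ is $L^3\eps^{-1}O(\E\fN^3)=L^3o(1)$. The quadratic terms have the symbol
\[
 \eps^{-1}k^2\Big(\tfrac\theta2(Ku+uK)+\theta^2uK\sN u\Big)\le\frac{\theta\hat v}{2\eps},
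\]
by \eqref{eq:riccati}. The constant terms add up to $-L^3\int\theta k^2\Tr(K\sN u)\dk$, up to Riemann sum errors. Inserting \eqref{eq:upper},
\[
 \sum_j\kappa_j\E|B_j|^2+\frac1{2\eps}\E\big\langle\fn,((1-\theta)\hat v)^\vee*\fn\big\rangle\le L^3(\delta_\theta+o(1)).
\]
The claim follows by symmetry within each species.
\end{proof}

\subsection{Linear statistics}

Let $\mathsf T$ be the Fourier multiplier $-k^2\Sigma^{-1}K\sN$.

\begin{lem}\label{lem:linear}
Let $\varphi=(\varphi_\sigma)$ be real with $\hat\varphi\in C_c^\infty(\R^3\setminus\{0\})$. Then, for fixed $y$,
\begin{equation}\label{eq:gen}
 \cL\big[\varphi*\fn(y)\big]=(\mathsf T\varphi)*\fn(y)+\mathcal R(y),\qquad\|\mathcal R(0)\|_2+\|\mathcal R(x_1)\|_2=o(\sqrt\eps).
\end{equation}
For all real Schwartz functions $\varphi,\varphi'$,
\begin{equation}\label{eq:cov}
 \E\big[\varphi*\fn(0)\;\varphi'*\fn(0)\big]=\eps\int\langle\hat\varphi,\Sigma\hat\varphi'\rangle\dk+o(\eps).
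\end{equation}
\end{lem}

\begin{proof}
We have
\[
 \cL\big[\varphi*\fn(y)\big]=\eps\sum_j\kappa_j\big(\Delta\varphi_{\sigma_j}(y-x_j)-2\nabla\varphi_{\sigma_j}(y-x_j)\cdot b_j\big).
\]
Insert $b_j=B_j-A_{\sigma_j}(x_j)$, with $\theta=1$ on the support of $\hat\varphi$. The terms linear in $\fn$ have the symbol $-k^2(K+2uK\sN)\hat\varphi=\widehat{\mathsf T\varphi}$. By \eqref{eq:bilinear} and Cauchy--Schwarz, the rest satisfies
\[
 |\mathcal R(y)|\le C_{\varphi,\theta}\fN(y)^2+C_\varphi(1+\fN(y))^{1/2}\Big(\eps\sum_j\langle y-x_j\rangle^{-4}|B_j|^2\Big)^{1/2}.
\]
By \eqref{eq:palm2}, \eqref{eq:tame}, \eqref{eq:cubic} and Lemma~\ref{lem:drift}, both norms in \eqref{eq:gen} are at most $C_\varphi\sqrt\eps(\sqrt{\delta_\theta}+o(1))$. Letting $\theta\uparrow1$ proves \eqref{eq:gen}.

By \eqref{eq:ibp} and \eqref{eq:gen},
\[
 -\E\big[\varphi*\fn(0)\;(\mathsf T\varphi')*\fn(0)\big]=\eps\int k^2\langle\hat\varphi,K\sN\hat\varphi'\rangle\dk+o(\eps).
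\]
Replacing $\varphi'$ by $-\mathsf T^{-1}\varphi'$ gives \eqref{eq:cov} when both Fourier transforms lie in $C_c^\infty(\R^3\setminus\{0\})$. For a Schwartz function, Lemma~\ref{lem:drift} shows that the part $(1-\theta)\hat\varphi$ has variance at most $C_\varphi\eps(\delta_\theta+o(1))$. The general case follows.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

Let $\chi$ be the minimizer in \eqref{eq:var}. Assign to each periodic image $x_i+Ln$ of particle $i$ the value $e\cdot(x_i+Ln)+\chi_i$. For $z\in\R^3$, let $\mathcal G(z)$ be the value of the image nearest to $z$. The law of $\mathcal G(z)-e\cdot z$ does not depend on $z$, so
\[
 \E[\mathcal G(e)-\mathcal G(0)]=1.
\]

Let $Q_k=[-k/2,k/2]^3$, and let $\mathsf d$ be the least integer for which $Q_{\mathsf d}$ contains the images nearest to $0$ and to $e$. By Lemma~\ref{lem:hole}, $\P(\mathsf d=k)\le C\mathrm e^{-ck^3}$.

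On the event $\mathsf d=k$ we have $|\mathcal G(e)-\mathcal G(0)|\le k+|\chi_i-\chi_j|$, for two particles $i,j$ in $Q_{\min(k,L)}$. We apply Proposition~\ref{prop:exchange} to $\chi$, recalling from \eqref{eq:1-D} that $\cE(\chi)\le\kappa_1$. By H\"older's inequality,
\[
 \E\big[|\mathcal G(e)-\mathcal G(0)|\mathbf 1_{\mathsf d=k}\big]\le C\mathrm e^{Ck}\,\P(\mathsf d=k)^{1/4}.
\]
Hence there is $k_0$, independent of $L$, such that the events $\mathsf d=k>k_0$ contribute at most $1/2$ in total.

On the event $\mathsf d\le k_0$ we apply the same proposition to $G=e\cdot x_1+\chi$ and the cube $Q_{k_0}$. This gives
\[
 \tfrac12\le\E\big[\sqrt{\rho_1m_Q}\,\Lambda_Q|Z_Q|\big]\le C\sqrt{\cE(G)}=C\sqrt{\kappa_1D}.
\]
Thus $D$ is bounded below independently of $L$. \qed

\subsection{Proof of Theorem~\ref{thm:formula}}

\paragraph{An approximate minimizer.}
Fix $\theta$ and define the real, odd function $\xi=(\xi_\sigma)$ by
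\[
 \hat\xi=-i\kappa_1\theta\,\frac{e\cdot k}{k^2}(\kappa_1\Sigma+K\sN)^{-1}w,\qquad w=2\Sigma u\be_1.
\]
Since $0\le\Sigma\le\sN$, we have $|k||\hat\xi|\le C$ uniformly in $\theta$. Set
\[
 \chi_0=\xi*\fn(x_1)=\eps\sum_{j\ne1}\xi_{\sigma_j}(x_1-x_j),\qquad G_0=e\cdot x_1+\chi_0,\qquad\fr=\cL G_0.
\]
Then
\begin{equation}\label{eq:gradchi}
 \nabla_1\chi_0=\nabla\xi*\fn(x_1)-\eps\nabla\xi_1(0).
\end{equation}
As $b_1$ is small, $\|b_1\cdot\nabla_1\chi_0\|_2=o(\sqrt\eps)$. By \eqref{eq:gen}, therefore,
\[
 \cL\chi_0=\big((\kappa_1\Delta+\mathsf T)\xi\big)*\fn(x_1)+o(\sqrt\eps)\qquad\text{in }L^2(\P).
\]
The symbol here is
\[
 -k^2\Sigma^{-1}(\kappa_1\Sigma+K\sN)\hat\xi=2i\kappa_1\theta(e\cdot k)u\be_1,
\]
so the main term equals $2\kappa_1e\cdot A_1(x_1)$. Since $\cL(e\cdot x_1)=2\kappa_1e\cdot b_1$, we find $\fr=2\kappa_1e\cdot B_1+o(\sqrt\eps)$. By Lemma~\ref{lem:drift},
\begin{equation}\label{eq:res}
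 \|\fr\|_2\le C\sqrt\eps(\sqrt{\delta_\theta}+o(1)).
\end{equation}

Let $\hat\varphi\in C_c^\infty$ be radial and equal to one on the support of $\theta$. By \eqref{eq:palm} and translation invariance,
\[
 \E[\partial_e\xi*\fn(x_1)]=\nu_1^{-1}\E[\varphi*\fn_1(0)\;\partial_e\xi*\fn(0)].
\]
With \eqref{eq:gradchi} and \eqref{eq:cov} this gives
\begin{equation}\label{eq:value}
 \E[e\cdot\nabla_1\chi_0]=\eps\int i(e\cdot k)\,\be_1\cdot(\sN^{-1}\Sigma-1)\hat\xi\,\dk+o(\eps)=-\eps\mathcal I_\theta+o(\eps).
\end{equation}
Here $\mathcal I_\theta$ is the integral $\mathcal I$ with an additional factor $\theta$.

The bound \eqref{eq:res} alone does not make $\chi_0$ close to the minimizer, because $\cL$ has no uniform gap. The following proposition replaces the gap.

\begin{prop}\label{prop:dual}
For $R\ge1$ and all admissible $g$,
\[
 |\E[\fr g]|\le\sqrt\eps\,\big(CR^{-3/2}+C_R\sqrt{\delta_\theta}+o(1)\big)\sqrt{\cE(g)},
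\]
where $C$ is independent of $R$ and $\theta$, and $C_R$ is independent of $\theta$.
\end{prop}

Let $\chi$ be the minimizer and $g=\chi-\chi_0$. Then $\cE(g)=-\cE(G_0,g)=\E[\fr g]$. Hence $\cE(g)\le\eps t^2$, where $t$ is the bracket in Proposition~\ref{prop:dual}. Since $\kappa_1\E[e\cdot\nabla_1g]=-\cE(\chi,g)$, equations \eqref{eq:1-D} and \eqref{eq:value} give
\[
 |1-D-\eps\mathcal I_\theta|\le C\sqrt{1-D}\,\sqrt\eps\,t+o(\eps).
\]
This first shows that $1-D\le C\eps$. Letting $\eps\to0$, then $\theta\uparrow1$, and then $R\to\infty$, we obtain $1-D=\eps\mathcal I+o(\eps)$. This proves Theorem~\ref{thm:formula}. \qed

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
We compare $g$ with its average over the choice of the impurity among nearby particles. Let $\phi(x)=\mathrm e^{-x^2}$ and
\[
 M(z)=\sum_{i\in I}\phi(z-x_i),\qquad\pi_i(z)=\frac{\phi(z-x_i)}{M(z)},\qquad\bar g(z)=\sum_{i\in I}\pi_i(z)g_i.
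\]
Quantities written without an argument are evaluated at $z=0$.

\emph{Bounds on the average.} Let $\Theta^2=\sum_{i,j}\pi_i\pi_j\langle x_i\rangle^2(g_i-g_j)^2$, where $|x_i|$ is the distance on the torus. By Jensen's inequality and $|\nabla\phi|\le C\langle x\rangle\phi$,
\begin{equation}\label{eq:gbar}
 \sum_i\pi_i(g_i-\bar g)^2+|\nabla_z\bar g|^2+\sum_j|\nabla_j\bar g|^2\le C\Theta^2+C\sum_i\pi_i\Gamma(g_i).
\end{equation}
Let $m_d,\Lambda_d,Z_d$ be as in Proposition~\ref{prop:exchange}, for $g$ and the centered cube of side $\min(d,L)$. Sort the pairs according to the smallest such cube that contains them, with integer $d\le L+1$. This gives
\[
 \Theta^2\le CM^{-2}\sum_dd^2\mathrm e^{-(d-1)^2/4}\rho_1m_d\Lambda_d^2Z_d^2.
\]
The right side of \eqref{eq:gbar} is therefore at most $C\Lambda_*^2Z_*^2$, where
\begin{align*}
 \Lambda_*^2&=\frac{\rho_1}M+\sum_dd^9\mathrm e^{-(d-1)^2/4}\frac{\rho_1m_d}{M^2}\Lambda_d^2,\\
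 Z_*^2&=\rho_1^{-1}\sum_{i\in I}\phi(x_i)\Gamma(g_i)+\sum_dd^{-7}Z_d^2.
\end{align*}
We have $\E Z_*^2\le C\cE(g)$, by \eqref{eq:palm} and Proposition~\ref{prop:exchange}.

The variable $\Lambda_*$ is tame, for three reasons. First, $\eps m_d\le Cd^7(1+\fN)$. Second, $b_1$ is small, so Proposition~\ref{prop:exchange} gives $\|(\Lambda_d-C_0)_+\|_q\le\eps\,\mathrm e^{C_qd}$. Third, $M\ge c\rho_1$ unless $\fN\ge c$, and $\E M^{-q}\le C_q$ by the last statement of Lemma~\ref{lem:average}.

By \eqref{eq:tame}, any $Y$ with bounded fourth moment thus satisfies
\begin{equation}\label{eq:pairing}
 \E[|Y|\Lambda_*Z_*]\le C(\|Y\|_2+O(\eps))\sqrt{\cE(g)}.
\end{equation}
All variables to which we apply this have bounded moments by Lemma~\ref{lem:small}.

\emph{Splitting of $g$.} Let $\eta=R^{-3}\zeta(\cdot/R)$ and $\tilde g=\int\eta(x_1-z)\bar g(z)\,dz$. By \eqref{eq:ibp},
\[
 \E[\fr g]=\E[\fr(g-\tilde g)]-\cE(G_0,\tilde g).
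\]
By symmetry and translation invariance, the first term equals $\rho_1^{-1}\E\sum_{i\in I}\eta(x_i)\fr_i(g_i-\bar g)$. We have $\eta\le C_R\phi$, and $M/\rho_1$ is tame. By Cauchy--Schwarz, \eqref{eq:pairing} and \eqref{eq:res}, this term is at most
\[
 C_R\sqrt\eps(\sqrt{\delta_\theta}+o(1))\sqrt{\cE(g)}.
\]

For the second term we use symmetry in the same way. Since $\bar g(z)$ is periodic in $z$, we have $\E\nabla_z\bar g=0$. We obtain
\[
 \cE(G_0,\tilde g)=\kappa_1\E[J\cdot\nabla_z\bar g]+\E\sum_j\kappa_j\,\Xi_j\cdot\nabla_j\bar g,
\]
where
\[
 J=\rho_1^{-1}\sum_{i\in I}\eta(x_i)\nabla_iG_{0,i}-e,\qquad\Xi_j=\rho_1^{-1}\sum_{i\in I}\eta(x_i)\nabla_jG_{0,i}.
\]
Write $\check\eta(x)=\eta(-x)$. By \eqref{eq:gradchi} and \eqref{eq:bilinear},
\[
 J=\nu_1^{-1}e\,\check\eta*\fn_1(0)+\check\eta*\nabla\xi*\fn(0)+O(\fN^2+\eps).
\]
Likewise,
\[
 \Xi_j=\frac\eps{\nu_1}\Big(\mathbf 1_{j\in I}\,\eta(x_j)e-\nu_1\int\eta(y)\nabla\xi_{\sigma_j}(y-x_j)\,dy+O\big((\fN+\eps)\langle x_j\rangle^{-4}\big)\Big).
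\]
Here the constants in the error terms may depend on $R$ and $\theta$. Recall that $|k||\hat\xi|\le C$ and $\Sigma\le\sN$, and that $\int\eta^2=CR^{-3}$. Hence \eqref{eq:cov}, \eqref{eq:cubic} and \eqref{eq:palm} give
\[
 \E|J|^2+\E\sum_j|\Xi_j|^2\le C\eps R^{-3}+o(\eps).
\]
Together with \eqref{eq:gbar} and \eqref{eq:pairing}, this completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:dyn} and Proposition~\ref{prop:landau}}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
On $L^2(\P)$ define the vector-valued operators
\[
 Tf=(\sqrt{\kappa_j}\nabla_jf)_j,\qquad\mathsf Bf=(i\sqrt{\kappa_1}\,ef,0,\dots,0),\qquad T_p=T+p\mathsf B.
\]
The unitary map $f\mapsto\mathrm e^{ipe\cdot x_1}f\Psi$ identifies $T_p^*T_p$ with $H-E$. With $f_t=\mathrm e^{-itT_p^*T_p}1$ and $\mathsf S=T_pT_p^*$,
\[
 V(t)=2\operatorname{Re}\langle\mathsf Bf_t,T_pf_t\rangle=2p\operatorname{Re}\langle\mathsf Bf_t,\mathrm e^{-it\mathsf S}\mathsf B1\rangle.
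\]
By the spectral theorem, $\|f_t-1\|^2\le2t\|T_p1\|^2=2t\kappa_1p^2$. The time average of $V$ is therefore at least
\[
 2p\,\langle\mathsf B1,\Phi\,\mathsf B1\rangle-2\kappa_1p^2\sqrt{2\kappa_1\tau},\qquad\Phi=(1+\tau^2\mathsf S^2)^{-1}.
\]
Let $\mathbf j=\mathsf B1+iT\chi$, with the minimizer $\chi$. Then $T^*\mathbf j=0$ and $\langle\mathbf j,\mathsf B1\rangle=\|\mathbf j\|^2=\kappa_1D\le\kappa_1$. Consequently
\[
 \|(1-\Phi)\mathbf j\|^2\le\tau\|T_p^*\mathbf j\|^2\le\tau\kappa_1^2p^2.
\]
Since $0\le\Phi\le1$,
\[
 \langle\mathsf B1,\Phi\,\mathsf B1\rangle\ge2\operatorname{Re}\langle\Phi\mathbf j,\mathsf B1\rangle-\|\mathbf j\|^2\ge\kappa_1D-2\kappa_1p\sqrt{\kappa_1\tau}.
\]
The claim follows from $2\kappa_1=1/m_1$ and $2+\sqrt2\le4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:landau}]
Let $H_B$ and $E_B$ be the Hamiltonian and ground state energy of the pure gas, and let $P$ be its total momentum. With the minimizer $\chi$, the state $\mathrm e^{ip(e\cdot x_1+\chi)}\Psi$ is symmetric in the bosons. It has total momentum $pe$ and energy exactly $E+p^2/(2m_L^*)$. On the subspace of such states,
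\[
 H\ge\kappa_1(pe-P)^2+H_B\ge E_B+\min\{\gamma_L(p),\kappa_1p^2/4\}.
\]
Finally, $E\le E_B+\rho_2\hat v_{12}(0)$ by \eqref{eq:mu}.
\end{proof}

\appendix

\section{Evaluation of the mass shift}\label{app}

For $n=1$, equation \eqref{eq:Sigma} gives $S^{-2}=1+2\nu\hat v/(\kappa k^2)$, and $w=1-S$. This proves the identity in \eqref{eq:one}. Substitute $|k|=\sqrt{16\pi a\rho}\,\sinh t$. As $\nu\to0$ we have $S\to\tanh t$, and $S\ge\tanh t$ because $\hat v\le\hat v(0)$. By dominated convergence,
\[
 \eps\mathcal I\sim\frac{(16\pi a\rho)^{3/2}}{6\pi^2\rho}\int_0^\infty\mathrm e^{-3t}\sinh^2t\,dt=\frac{64}{45\sqrt\pi}\sqrt{\rho a^3},
\]
since the last integral equals $2/15$.

In general, put $X=(1+2\sN^{1/2}u\sN^{1/2})^{-1}$ and $y=X\sN^{1/2}u\be_1$. Then
\[
 \langle w,(\kappa_1\Sigma+K\sN)^{-1}w\rangle=4\langle y,(\kappa_1X+K)^{-1}y\rangle\le\frac4{\kappa_1}(u\Sigma u)_{11}\le\frac2{\kappa_1}u_{11}.
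\]
The trace of \eqref{eq:riccati} bounds $u$ by $C\Tr\hat v/k^2$, uniformly in $\nu$. So $\mathcal I$ is finite, and dominated convergence applies as $\nu_1\to0$.

For $n=2$, every limit point of $u(k)$ is a non-negative solution of \eqref{eq:riccati} with $\nu_1=0$. Its entries $(2,2)$ and $(1,2)$ give
\[
 1+2\nu_2u_{22}=\frac1S,\qquad u_{12}=\frac{\hat v_{12}}{\kappa_1k^2+\omega}.
\]
Thus $X\to\mathrm{diag}(1,S)$ and $y\to(0,\sqrt{\nu_2}\,Su_{12})$. With $\kappa_1S+\kappa_2=S(\kappa_1k^2+\omega)/k^2$, this proves \eqref{eq:two}.

\end{document}
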